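\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{leer}[thm]{}

\newcommand{\Cal}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\db}{\overline\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ke}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\title[The Oka--Grauert principle for matrices and coherent sheaves]{The Oka--Grauert principle for matrices, group actions and coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

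\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a complex manifold. In this paper, \emph{smooth} means $\Cal C^\infty$.

\begin{defn}
Smooth maps $A,B:X\to\mathrm{Mat}(n\times n,\C)$ are {\bf smoothly similar on $X$} if $A=HBH^{-1}$ for some smooth $H:X\to\mathrm{GL}(n,\C)$. If $A$, $B$ and $H$ are holomorphic, we speak of {\bf holomorphic similarity}.
\end{defn}

If $A=HBH^{-1}$ with $B$ holomorphic, then $\omega=(\db H)H^{-1}$ satisfies
\begin{equation}\label{lax}
\db A=\omega A-A\omega .
\end{equation}
We prove that, on a Stein manifold, the solvability of this linear equation for $\omega$ is also sufficient.

\begin{thm}\label{matrices}
Let $X$ be a Stein manifold and $A:X\to\mathrm{Mat}(n\times n,\C)$ a smooth map. The following are equivalent.
\begin{itemize}
\item[(i)] $A$ is smoothly similar on $X$ to a holomorphic matrix.
\item[(ii)] Near each point of $X$, $A$ is smoothly similar to a holomorphic matrix.
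\item[(iii)] Some matrix $\omega$ of smooth $(0,1)$-forms on $X$ satisfies \eqref{lax}.
\end{itemize}
\end{thm}

J. Leiterer \cite{L1,L2} proved that smoothly similar holomorphic matrices on a Stein space are holomorphically similar. So the map from holomorphic to smooth similarity classes is injective, and Theorem \ref{matrices} determines its image: \emph{the holomorphic similarity classes on a Stein manifold are in bijection with the smooth similarity classes of those $A$ for which \eqref{lax} is solvable.} The implication (ii) $\Rightarrow$ (i) holds in all dimensions. In contrast, R. Guralnick's theorem \cite{Gu} that locally holomorphically similar matrices on an open Riemann surface are globally so fails on general Stein manifolds \cite{L1}.

No integrability condition is imposed in (iii). If $\db\omega-\omega\wedge\omega=0$, which is automatic in dimension one, then (i) follows from the theorems of Koszul--Malgrange \cite{KM} and Grauert \cite{Gr}. Equation \eqref{lax} only says that this curvature commutes with $A$, and the commutants of the matrices $A(x)$ need not form a bundle. Thus there is a local problem as well as a global one. We solve both for arbitrary group actions.

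\begin{defn}\label{modG}
Let a complex Lie group $G$, with Lie algebra $\g$, act holomorphically on a complex manifold $Y$. For $y\in Y$ and $\xi\in\g$, put $T_y\xi=\frac{d}{d\tau}\big|_{\tau=0}\exp(\tau\xi)y$. A smooth map $f:X\to Y$ is {\bf holomorphic modulo $G$} if there is a smooth $\g$-valued $(0,1)$-form $\omega$ with
\[
\db f=T_f\,\omega .
\]
\end{defn}

\begin{thm}\label{local}
Let $f:X\to Y$ be holomorphic modulo $G$. Then each point of $X$ has a neighborhood $U$ with a smooth map $g:U\to G$ such that $gf$ is holomorphic on $U$.
\end{thm}

For $G=\mathrm{GL}(n,\C)$ and $Y=\C^n$, this is a similarity principle for systems in several variables: each smooth solution of $\db f=\omega f$ is locally a smooth invertible matrix times a holomorphic vector. In one variable this is classical, see \cite{V}. For scalar $f$ in several variables, see A. Koohara \cite{Ko} and X. Gong and J.-P. Rosay \cite{GR}, who allow non-smooth coefficients. For vectors, N. Pali \cite{P} proved that the ideal generated by the components of $f$ has holomorphic generators, provided that it has a finite free resolution over the smooth functions. We need no such hypothesis.

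Now let $P$ be a smooth principal $G$-bundle over $X$, and let $f:P\to Y$ be smooth and {\bf equivariant}, i.e., $f(pg)=g^{-1}f(p)$. We call $f$ holomorphic modulo $G$ if $f\circ s$ is so for each smooth local section $s$ of $P$. A holomorphic structure on the bundle $P$ is {\bf adapted} to $f$ if it makes $f$ holomorphic.

\begin{thm}\label{global}
Let $X$ be a Stein manifold, and let $P$ and $f$ be as above.
\begin{itemize}
\item[(i)] $P$ has an adapted holomorphic structure if and only if $f$ is holomorphic modulo $G$.
\item[(ii)] Any two adapted holomorphic structures are carried into each other by a smooth automorphism $h$ of $P$ with $f\circ h=f$.
\end{itemize}
\end{thm}

If $Y$ is a point, this is Grauert's classification of holomorphic principal bundles \cite{Gr}. For trivial $P$ we get the following.

\begin{cor}\label{maps}
Let $X$ be a Stein manifold. A smooth map $f:X\to Y$ is holomorphic modulo $G$ if and only if $f=gf_0$ with $g:X\to G$ smooth and $f_0:X\to Y$ holomorphic. The map $f_0$ is unique up to the action of holomorphic maps $X\to G$.
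\end{cor}

This contains Theorem \ref{matrices}, together with its analogues for equivalence, congruence and simultaneous similarity of matrices.

Our last theorem extends Grauert's classification from vector bundles to all coherent sheaves. Let $\Cal O$ and $\Cal E$ be the sheaves of holomorphic and of smooth complex functions on $X$. A {\bf $(0,1)$-connection} on an $\Cal E$-module $\Cal M$ is an additive map of sheaves $\nabla:\Cal M\to\Cal M\otimes_{\Cal E}\Cal E^{0,1}$ with $\nabla(am)=a\nabla m+m\otimes\db a$. We do not require $\nabla^2=0$.

\begin{thm}\label{sheaves}
Let $X$ be a Stein manifold. Then $\Cal F\mapsto\Cal F\otimes_{\Cal O}\Cal E$ is a bijection from the isomorphism classes of coherent analytic sheaves on $X$ onto the isomorphism classes of those locally finitely presented $\Cal E$-modules which admit a $(0,1)$-connection.
\end{thm}

The closest earlier result is again due to Pali \cite{P}. On any complex manifold, he identifies coherent sheaves with $\Cal E$-modules that have local finite free resolutions and are equipped with an \emph{integrable} $(0,1)$-connection.

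Theorem \ref{local} is proved in Sections \ref{division} and \ref{prooflocal}, by induction on the dimension and without any integrability theorem. The global results, in Sections \ref{oka}--\ref{proofsheaves}, combine it with the methods of Forster--Ramspott \cite{FR} and Gromov \cite{Gro}. Section \ref{examples} shows that the main hypotheses cannot be dropped. Unlike \cite{L1}, we do not treat singular $X$.

\section{Notations}\label{notations}

All Banach spaces are complex, and $L(E,F)$ is the space of bounded linear operators from $E$ to $F$. The adjugate of a square matrix $N$ is denoted by $N^\sharp$.

Points of $\C\times\R^l$ are written $x=(z,t)$, and $\db_z=\partial/\partial\overline z$. A map is called {\bf $z$-holomorphic} if it is smooth in $(z,t)$ and holomorphic in $z$.

The neutral element of $G$ is $e$, and $g_*$ is the differential of $y\mapsto gy$. For a smooth $G$-valued map $g$, we write $g^{-1}\db g$ for the $(0,1)$-part of the pull-back of the left Maurer--Cartan form. We have
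\begin{equation}\label{Tg}
T_{gy}=g_*\,T_y\Ad(g^{-1}),
\end{equation}
and $d(gf)=g_*\big(df+T_f(g^{-1}dg)\big)$. Hence
\begin{equation}\label{gauge}
\db f=T_f\,\omega\quad\Longrightarrow\quad\db(gf)=T_{gf}\Ad(g)\big(\omega+g^{-1}\db g\big).
\end{equation}
So the condition in Definition \ref{modG} is preserved by $f\mapsto gf$. By a partition of unity, it is a local condition. This proves the ``only if'' in Theorem \ref{global} (i), and (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) in Theorem \ref{matrices}.

\section{Linear equations which are holomorphic in one variable}\label{division}

In this section all maps are germs at $0\in\C\times\R^l$. Let $E$ and $F$ be Banach spaces, and let $T$ be $z$-holomorphic with values in $L(E,F)$.

\begin{prop}\label{pure}
Suppose there are a $z$-holomorphic function $\delta$ with $\delta(\cdot,0)\not\equiv0$ and a $z$-holomorphic map $J$ with values in $L(E,E)$ such that
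\begin{equation}\label{J}
T(x)J(x)=0,\qquad J(x)\xi=\delta(x)\xi\quad\text{for }\xi\in\ke T(x).
\end{equation}
If $u$ is smooth and $Tu$ is $z$-holomorphic, then $Tu=Tu'$ for some $z$-holomorphic $u'$.
\end{prop}

For a smooth function $a$, let $\Cal I(a)$ be the space of smooth $E$-valued germs $\psi$ with the following property: on some fixed neighborhood of $0$, each partial derivative of $\psi$, of any order $\ge0$, is $O(|a|^\nu)$ for every $\nu$.

This space is stable under differentiation. It is also stable under division by $a$ and by $\overline a$, the quotient being set equal to $0$ where $a=0$. Indeed, on $\{a\ne0\}$ all derivatives of the quotient are $O(|a|^\nu)$ for every $\nu$. As $a$ is Lipschitz, their extensions by zero are differentiable, with differential zero, at each zero of $a$.

The next lemma uses Borel series in the antiholomorphic direction, a device known from Nirenberg's proof of the preparation theorem \cite{N}.

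\begin{lem}\label{borel}
Let $a$ be a $z$-holomorphic function and $b=\partial a/\partial z$. If $\psi\in\Cal I(b)$ and $T\psi=0$, then there is a smooth $w$ with $Tw=0$ and $\psi-\db_zw\in\Cal I(a)$.
\end{lem}

\begin{proof}
Define $\psi_k\in\Cal I(b)$, on one neighborhood of $0$, by
\[
\psi_0=\psi/\overline b,\qquad\psi_{k+1}=-(\db_z\psi_k)/\overline b .
\]
Since $\db_zT=0$, we have $T\psi_k=0$ for all $k$. Let $\chi$ be a smooth function with compact support in $\C$, equal to $1$ near $0$. As in the proof of Borel's lemma, if $\mu_k\to\infty$ fast enough, the series
\[
\Omega(x,\zeta)=\sum_{k=0}^\infty\chi(\mu_k\zeta)\,\frac{\overline\zeta^{\,k+1}}{(k+1)!}\,\psi_k(x)
\]
converges with all derivatives for $x$ near $0$ and $\zeta\in\C$. Clearly $T(x)\Omega(x,\zeta)=0$. By the definition of the $\psi_k$, the Taylor series at $\zeta=0$ of
\[
\Theta:=\psi-\db_z\Omega-\overline b\,\partial\Omega/\partial\overline\zeta
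\]
vanishes for each $x$. So each derivative of $\Theta$ is $O(|\zeta|^\nu)$ for every $\nu$.

Put $w(x)=\Omega(x,a(x))$. Then $Tw=0$. Since $\db_za=0$ and $\db_z\overline a=\overline b$, we get $(\psi-\db_zw)(x)=\Theta(x,a(x))$, and this belongs to $\Cal I(a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pure}]
Put $\delta_k=\partial^k\delta/\partial z^k$, and choose $d$ with $\delta_d(0)\ne0$. The map $\psi=\db_zu$ satisfies $T\psi=0$, and trivially $\psi\in\Cal I(\delta_d)$. Apply Lemma \ref{borel} successively with $a=\delta_{d-1},\dots,\delta_0$. This is possible because each remainder is again annihilated by $T$. We obtain a smooth $w$ with $Tw=0$ and $\psi-\db_zw\in\Cal I(\delta)$.

Thus $\psi-\db_zw=\delta\eta$, where $\eta$ is smooth and $T\eta=0$. By the Cauchy transform, there is a smooth $v$ with $\db_zv=\eta$. Then $\db_z(Jv)=J\eta=\delta\eta$ and $TJv=0$, by \eqref{J}. Hence $u'=u-w-Jv$ is as required.
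\end{proof}

\section{Proof of Theorem \ref{local}}\label{prooflocal}

We make $f$ holomorphic in one variable $z$, and then regard it as a map from the remaining variables to a Banach space of holomorphic functions of $z$. For this induction we need an infinite dimensional version of the theorem.

In this section, $\g$ is a Banach Lie algebra and $G$ is the corresponding local Lie group, i.e., a neighborhood of $0$ in $\g$ with the Campbell--Hausdorff multiplication. Let $V$ be a Banach space. We assume that $G$ {\bf acts locally at} $y_0\in V$: we are given a holomorphic map $(g,y)\mapsto gy\in V$, defined near $(e,y_0)$, with $ey=y$ and $g(g'y)=(gg')y$ for $g,g'$ near $e$ and $y$ near $y_0$. Then $T_y\in L(\g,V)$ is holomorphic in $y$, and \eqref{Tg} and \eqref{gauge} hold near $(e,y_0)$.

\begin{defn}\label{finite}
Let $f$ be a smooth germ at $0\in\C^m$ with $f(0)=y_0$, and write $T(x)=T_{f(x)}$. We say that $f$ is {\bf of finite type} if there are a Banach space $W$ and operators $\iota\in L(W,\g)$, $\pi\in L(V,W)$ such that $\pi T(0)\iota$ is invertible and
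\[
\rho(x):=\dim\big(\im T(x)\cap\ke\pi\big)
\]
is bounded near $0$.
\end{defn}

If $\dim\g<\infty$, this always holds, with $W=0$. Therefore Theorem \ref{local} is contained in the following

\begin{thm}\label{banach}
If $f$ is of finite type and holomorphic modulo $G$, then there is a smooth $G$-valued germ $g$ with $g(0)=e$ such that $gf$ is holomorphic.
\end{thm}

We begin with the one-variable case, which is well known.

\begin{lem}\label{one}
For each smooth $\g$-valued germ $\omega$ at $0\in\C\times\R^l$, there is a smooth germ $g$ with $g(0)=e$ and $g^{-1}\db_zg=-\omega$.
\end{lem}

\begin{proof}
With $g=\exp b$, the equation reads $\db_zb=-\Lambda(b)^{-1}\omega$, where $\Lambda(b)=(1-e^{-\ad b})/\ad b$. Cut off $\omega$ so that it vanishes for $|z|\ge\varepsilon$, and let $\mathsf C$ be the Cauchy transform on $\C$. If $\varepsilon$ is small, then, for $(s,t)$ near $0$,
\[
b\longmapsto-\mathsf C\big(\Lambda(b)^{-1}\omega(\cdot+s,t)\big)
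\]
is a contraction of a small ball in the space of bounded continuous maps $\C\to\g$. It is smooth in $(b,s,t)$, so its fixed point $b_{s,t}$ is smooth in $(s,t)$. By uniqueness, $b_{s,t}(0)=b_{0,t}(s)$. Hence $b(z,t)=b_{0,t}(z)$ is a smooth solution. Finally, multiply $g$ from the left by $g(0)^{-1}$.
\end{proof}

\begin{lem}\label{invariant}
Let $x_0$ be a point near $0$ at which $\pi T(x_0)\iota$ is invertible, and let $g$ be smooth with $g(x_0)=e$. Then $f$ and $gf$ have the same function $\rho$ near $x_0$.
\end{lem}

\begin{proof}
Let $S=\im T(x)$, and let $\Lambda$ be the differential of $y\mapsto g(x)y$ at $f(x)$. By \eqref{Tg}, $\im T_{g(x)f(x)}=\Lambda S$. For $x$ near $x_0$, the operators $\Lambda$, $\pi T(x)\iota$ and $\pi\Lambda T(x)\iota$ are invertible. Hence $S\cap\ke\pi$ and $S\cap\ke(\pi\Lambda)$ are both algebraic complements of $T(x)\iota W$ in $S$. So they have the same dimension, and $\Lambda$ maps the second one onto $\Lambda S\cap\ke\pi$.
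\end{proof}

Where $M:=\pi T\iota$ is invertible, we put
\begin{equation}\label{R}
\Pi=\id-\iota M^{-1}\pi T,\qquad R=T\Pi .
\end{equation}
Then $\Pi$ is a projection onto $\ke(\pi T)$. Consequently,
\begin{equation}\label{imR}
\im R(x)=\im T(x)\cap\ke\pi,\qquad\operatorname{rank}R(x)=\rho(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{banach}]
We use induction on $m$, for all $G$ and $V$ at once. For $m=0$ there is nothing to prove. Let $m\ge1$.

\emph{Step 1: choice of the first variable.} Take a small ball $B$ centered at $0$ on which $M$ is invertible and $\rho$ is bounded. Let $r=\max_B\rho$, and let $\ell$ be a complex line through $0$ which contains a point of $B$ with $\rho=r$. We claim that $\{\rho=r\}$ is dense in the disc $\ell\cap B$.

Consider a point of this disc. By Lemmas \ref{one} and \ref{invariant} and by \eqref{gauge}, we can make $f|_\ell$ holomorphic near this point without changing $\rho$. Then $R|_\ell$ is holomorphic there. The set $\ell\cap\{\rho<r\}$ is locally the common zero set of the holomorphic functions $\det(\lambda R\kappa)$, where $\kappa\in L(\C^r,\g)$ and $\lambda\in L(V,\C^r)$. So it is locally either discrete or everything. Its interior is therefore open and closed in $\ell\cap B$. As it is not the whole disc, it is empty. This proves the claim.

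Choose linear coordinates $(z,t)\in\C\times\C^{m-1}$ with $\ell=\{t=0\}$. By Lemmas \ref{one} and \ref{invariant} and by \eqref{gauge}, we may assume from now on that $f$ is $z$-holomorphic near $0$. Then so are $T$, $M$, $\Pi$ and $R$.

\emph{Step 2: the remaining coefficients of $\omega$ can be chosen $z$-holomorphic.} By Step 1, there are $\kappa$ and $\lambda$ such that, with
\[
N=\lambda R\kappa,\qquad\delta=\det N,
\]
we have $\delta(\cdot,0)\not\equiv0$. (If $r=0$, then $\delta=1$.) For small $t$, the zeros of $\delta(\cdot,t)$ near $0$ are isolated. Since $\operatorname{rank}R\le r$, at each point with $\delta\neq0$ we have $\im R=\im(R\kappa)$, and
\begin{equation}\label{inj}
\lambda\text{ is injective on }\im R(x)\quad\text{if}\quad\delta(x)\ne0 .
\end{equation}
It follows that $\delta R=R\kappa N^\sharp\lambda R$ at these points, and then, by continuity, everywhere near $0$. Put
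\[
J=\Pi\,\big(\delta\,\id-\kappa N^\sharp\lambda R\big).
\]
Then $TJ=0$. If $T\xi=0$, then $\Pi\xi=\xi$ and $R\xi=0$, so $J\xi=\delta\xi$. Thus \eqref{J} holds.

By hypothesis, there are smooth $\omega_j$ with
\begin{equation}\label{omegaj}
\partial f/\partial\overline t_j=T\omega_j,\qquad1\le j\le m-1 .
\end{equation}
The left hand sides are $z$-holomorphic. By Proposition \ref{pure}, we may take the $\omega_j$ to be $z$-holomorphic.

\emph{Step 3: passage to functions on a disc.} Let $D$ be a small closed disc centered at $0\in\C$, such that all of the above is valid near $D\times\{0\}$ and $\delta(\cdot,0)$ has no zeros in $D\setminus\{0\}$. For a Banach space $E$, let $A(E)$ be the Banach space of continuous maps $D\to E$ which are holomorphic in the interior. Then
\[
\mathbf f(t)=f(\cdot,t)
\]
is a smooth germ at $0\in\C^{m-1}$ with values in $A(V)$. The local Lie group $\mathbf G$ of the Banach Lie algebra $A(\g)$ acts locally at $\mathbf f(0)$, by pointwise action. The corresponding operator $\mathbf T(t):A(\g)\to A(V)$ is multiplication by $T(\cdot,t)$. By \eqref{omegaj} and Step 2, $\mathbf f$ is holomorphic modulo $\mathbf G$.

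We show that $\mathbf f$ is of finite type. A subscript $0$ will denote restriction to $t=0$. Let $d\ge0$ be the order of $\delta_0$ at $z=0$. Each $c\in A(\C^r)$ is uniquely of the form $\delta_0\,Qc+p$, with $Qc\in A(\C^r)$ and a vector polynomial $p$ of degree $<d$. The operator $Q$ is bounded, and $\dim\ke Q=rd$. Put $\mathbf W=A(W)\oplus A(\C^r)$ and
\[
\boldsymbol\pi\varphi=(\pi\varphi,\,Q\lambda\varphi),\qquad
\boldsymbol\iota(w,c)=\iota w+\Pi_0\,\kappa N_0^\sharp c .
\]
Since $T\Pi=R$, $\pi R=0$ and $\lambda R\kappa N^\sharp=\delta\,\id$, we get
\[
\boldsymbol\pi\,\mathbf T(0)\,\boldsymbol\iota\,(w,c)=\big(M_0w,\;Q\lambda T_0\iota w+c\big).
\]
This operator is invertible.

Next, let $\varphi\in\im\mathbf T(t)\cap\ke\boldsymbol\pi$. Then $\lambda\varphi\in\ke Q$, and $\varphi(z)\in\im R(z,t)$ for all $z\in D$, by \eqref{imR}. If $\lambda\varphi=0$, then, by \eqref{inj}, $\varphi$ vanishes outside the finitely many zeros of $\delta(\cdot,t)$, and so $\varphi=0$. Therefore
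\[
\dim\big(\im\mathbf T(t)\cap\ke\boldsymbol\pi\big)\le rd
\]
for all small $t$, and $\mathbf f$ is of finite type.

By the induction hypothesis, there is a smooth $\mathbf G$-valued germ $\mathbf g$ with $\mathbf g(0)=e$ such that $\mathbf g\mathbf f$ is holomorphic in $t$. Then $g(z,t)=\mathbf g(t)(z)$ is smooth near $0$, $g(0)=e$, and $gf$ is holomorphic in $(z,t)$.
\end{proof}

\section{An Oka principle and proof of Theorem \ref{global} (ii)}\label{oka}

From now on, $G$ and $Y$ are finite dimensional again. We prove more than Theorem \ref{global} (ii), because the existence proof requires it. An automorphism is said to have compact support if it is the identity outside a compact subset of $X$.

\begin{prop}\label{compare}
Let $X$ be Stein, and let $\sigma,\sigma'$ be holomorphic structures on $P$ adapted to $f$.
\begin{itemize}
\item[(a)] Some smooth automorphism of $P$ fixes $f$ and carries $\sigma$ to $\sigma'$.
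\item[(b)] For each compact $K\subseteq X$, some smooth automorphism of $P$ with compact support fixes $f$ and carries $\sigma$ to $\sigma'$ over a neighborhood of $K$.
\end{itemize}
\end{prop}

As in Leiterer's proof for matrices, the tool is the Oka principle of Forster and Ramspott \cite{FR}. We need a version with homotopies, and obtain it from the following two results in the form given by L. Studer.

A {\bf $\Cal C$-pair} is a pair of compact sets $A,B\subseteq X$ such that $A$, $B$, $A\cap B$ and $A\cup B$ have bases of Stein neighborhoods, $A\cap B$ is $\Cal O(B)$-convex, and $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Spaces of sections carry the compact-open topology, and all families are continuous.

\begin{prop}[{\cite[Theorem 1]{S1}}]\label{studer}
Let $\Phi\subseteq\Psi$ be sheaves of continuous sections of a fiber bundle over a Stein manifold $X$, with each $\Phi(U)$ completely metrizable. Suppose that the following hold for closed balls $\B$ of all dimensions $\ge0$.
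\begin{itemize}
\item[(S1)] Each family $h:\B\to\Psi(U)$ with $h(\partial\B)\subseteq\Phi(U)$ can be deformed into $\Phi$, relative to $\partial\B$, over some neighborhood of any given point of $U$.
\item[(S2)] Let $\Theta\in\{\Phi,\Psi\}$ and let $(A,B)$ be a $\Cal C$-pair. Let $a$, $b$ and $c_s$, $0\le s\le1$, be families over $\B$ of sections of $\Theta$ near $A$, $B$ and $A\cap B$, respectively, with $c_0=a$, $c_1=b$, and $c_s$ independent of $s$ over $\partial\B$. Then, after shrinking the neighborhoods, there are homotopies $a_t,b_t,c_{s,t}$ of these families in $\Theta$, relative to $\partial\B$, such that $c_{0,t}=a_t$, $c_{1,t}=b_t$, and $c_{s,1}$ is independent of $s$. On the interior of $A$, the family $a_t$ can be kept arbitrarily close to $a$, and equal to $a$ if $\Theta=\Psi$.
\end{itemize}
Then $\Phi(X)\to\Psi(X)$ is a weak homotopy equivalence.
\end{prop}

\begin{prop}[{\cite{FR}; \cite[Corollary 3.1 and Appendix]{S2}}]\label{split}
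Let $\Gamma$ be a sheaf of groups of holomorphic sections of a holomorphic bundle of Lie groups over a Stein manifold. Let $\Cal L$ be a coherent sheaf of Lie algebras of sections of the corresponding Lie algebra bundle. Assume that $\exp\Cal L\subseteq\Gamma$, and that $\log$ maps into $\Cal L$ those sections of $\Gamma$ which have values in some fixed neighborhood of the identity section.

Let $(A,B)$ be a $\Cal C$-pair, $U$ a neighborhood of $A\cap B$, and $Q_0\subseteq Q$ compact Hausdorff spaces. If a family $k:Q\to\Gamma(U)$ is close enough to the identity and equal to it over $Q_0$, then $k\beta=\alpha$ near $A\cap B$, where $\alpha$ and $\beta$ are families of sections of $\Gamma$ over fixed neighborhoods of $A$ and $B$. They are equal to the identity over $Q_0$, and they can be chosen to tend to the identity as $k$ does.
\end{prop}

Automorphisms of $P$ are the sections of the group bundle $\Ad P=P\times_GG$, whose Lie algebra bundle is $\ad P$. For a local section $s$ of $P$, write $f_s=f\circ s$; then $f_{sg}=g^{-1}f_s$. An element of $\ad P$ over $x$ {\bf annihilates} $f$ if its representative $\xi\in\g$ with respect to $s$ satisfies $T_{f_s(x)}\xi=0$. In this case, $\exp(\tau\xi)$ fixes $f$ for all $\tau$.

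\begin{lem}\label{log}
The identity section of $\Ad P$ has an open neighborhood $\Cal N$, on which $\log$ is defined, such that $\log k$ annihilates $f$ whenever $k\in\Cal N$ fixes $f$.
\end{lem}

\begin{proof}
This is the usual lower bound for periods, cf. \cite{Y}. Let $y$ vary near a given point, in a chart of $Y$, and suppose that $\exp(\xi)y=y$ with $\xi$ small. The curve $c(\tau)=\exp(\tau\xi)y$, $0\le\tau\le1$, is closed, and $c'=T_c\xi$. Hence $|c''|\le C|\xi|\,|c'|$, with $C$ independent of $y$ and $\xi$. Since $c'$ has mean value zero,
\[
\max|c'|\le\max|c''|\le C|\xi|\max|c'| .
\]
If $C|\xi|<1$, it follows that $T_y\xi=0$.
\end{proof}

We give $\Ad P$ and $\ad P$ the holomorphic structures induced by $\sigma$, and introduce four sheaves.
\begin{itemize}
\item[--] $\Gamma$ consists of the holomorphic sections of $\Ad P$ which fix $f$.
\item[--] $\Cal L$ consists of the holomorphic sections of $\ad P$ which annihilate $f$. It is the kernel of a homomorphism of holomorphic vector bundles, hence coherent.
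\item[--] $\Phi$ consists of the automorphisms which fix $f$ and are holomorphic as maps $(P,\sigma)\to(P,\sigma')$.
\item[--] $\Psi$ consists of the continuous sections $h$ of $\Ad P$ with $h(x)\in\Gamma[x]$ for all $x$.
\end{itemize}
Here $\Gamma[x]$ is the group of values at $x$ of the germs in $\Gamma_x$. The vector space $\Cal L[x]$ is defined likewise. By Lemma \ref{log}, $\Gamma$ and $\Cal L$ satisfy the hypotheses of Proposition \ref{split}, and
\begin{equation}\label{explog}
\exp\Cal L[x]\subseteq\Gamma[x],\qquad\log\big(\Gamma[x]\cap\Cal N\big)\subseteq\Cal L[x].
\end{equation}

\begin{lem}\label{artin}
For each $x\in X$, the set of values at $x$ of the germs in $\Phi_x$ is $\Gamma[x]$. In particular, $\Phi\subseteq\Psi$.
\end{lem}

\begin{proof}
Take local sections $s$ and $s'$, holomorphic for $\sigma$ and $\sigma'$, respectively, and write $s=s'g$. Then $g$ is a smooth solution of the equation $gf_s=f_{s'}$, in which $f_s$ and $f_{s'}$ are holomorphic. In local coordinates $z$ centered at $x$, expand $g$ in its Taylor series and set $\overline z=0$. This gives a formal solution in $z$ alone. By Artin's theorem \cite{A}, a formal solution of a system of analytic equations agrees to any given finite order with a convergent solution. So there is a holomorphic germ $\gamma$ with $\gamma f_s=f_{s'}$ and $\gamma(x)=g(x)$. The automorphism $\varphi$ with $\varphi(s)=s'\gamma$ belongs to $\Phi_x$, and $\varphi(x)=\id$. Finally, $\Phi_x=\varphi\Gamma_x$.
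\end{proof}

\begin{lem}\label{hyp}
$\Phi$ and $\Psi$ satisfy the hypotheses of Proposition \ref{studer}.
\end{lem}

\begin{proof}
$\Phi(U)$ is closed in the space of continuous sections of $\Ad P$, so it is completely metrizable.

(S1). Let $h_p$, $p\in\B$, be the given family and $x$ the given point. If $m$ is large, then, by \eqref{explog},
\[
h_p(x)=h_0(x)\exp\eta_1(p)\cdots\exp\eta_m(p),
\]
where $\eta_i(p)=\log\big(h_{(i-1)p/m}(x)^{-1}h_{ip/m}(x)\big)\in\Cal L[x]$. Lift $h_0(x)$ to $\Phi_x$, and lift a basis of $\Cal L[x]$ to $\Cal L_x$. This gives a family $\varphi_p$ of sections of $\Phi$ near $x$ with $\varphi_p(x)=h_p(x)$. On a smaller neighborhood, $\xi_p=\log(\varphi_p^{-1}h_p)$ is defined. It has values in the spaces $\Cal L[y]$, and it is a section of $\Cal L$ if $p\in\partial\B$. The required deformation is
\[
\varphi_p\exp\big((1-t)\xi_p+t|p|\,\xi_{p/|p|}\big),
\]
where the last term is $0$ for $p=0$.

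(S2) for $\Psi$. Take a cut-off function $\chi$, equal to $1$ near $A\cap B$ and with compact support in the domain of $c_s$. Put $a_t=a$ and $c_{s,t}=c_{s(1-t)}$. Put $b_t(x)=c_{1-t\chi(x)}(x)$ on the domain of $c_s$, and $b_t=b$ elsewhere.

(S2) for $\Phi$. The sections $d_t=c_0^{-1}c_t$ of $\Gamma$ form a family over $Q=\B\times[0,1]$, equal to the identity over $Q_0=(\partial\B\times[0,1])\cup(\B\times\{0\})$. Near $A\cap B$ and for large $m$, we have $d_t=\exp\xi_1\cdots\exp\xi_m$, where the
\[
\xi_i=\log\big(d_{(i-1)t/m}^{-1}d_{it/m}^{}\big)
\]
are families of sections of $\Cal L$ which vanish over $Q_0$. By the Oka--Weil theorem for coherent sheaves and a partition of unity on $Q$, we can approximate the $\xi_i$, on a fixed neighborhood of $A\cap B$, by families of sections of $\Cal L$ near $B$ which vanish over $Q_0$. Let $\widetilde d$ be the product of their exponentials. Proposition \ref{split} gives $d\,\widetilde d^{-1}\beta'=\alpha$, with $\alpha$ close to the identity. With $\beta=\widetilde d^{-1}\beta'$, we have $d_t\beta_t=\alpha_t$. Now put
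\[
a_t=a\alpha_t,\qquad b_t=b\beta_t,\qquad c_{s,t}=a\,d_{t+s(1-t)}\,\beta_t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
By Proposition \ref{studer}, the identity can be joined in $\Psi(X)$ to some $\gamma\in\Phi(X)$. This proves (a).

For (b), let $K'$ be a compact neighborhood of $K$. Subdividing the path, we get $\gamma=k_1\cdots k_m$, where $k_i\in\Psi(X)$ has values in $\Cal N$ over $K'$. By \eqref{explog} and a partition of unity, $\log k_i$ can be approximated uniformly on $K'$ by a finite sum $\xi_i$ of local sections of $\Cal L$ multiplied by smooth cut-off functions. Each $\xi_i$ is smooth and annihilates $f$.

If the approximation is good, the smooth automorphism $(\exp\xi_1\cdots\exp\xi_m)^{-1}\gamma$ has values in $\Cal N$ over $K'$. By Lemma \ref{log}, its logarithm $\xi_{m+1}$ annihilates $f$. Take a smooth function $\chi$ with compact support in the interior of $K'$ and with $\chi=1$ near $K$. Then
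\[
\exp(\chi\xi_1)\cdots\exp(\chi\xi_{m+1})
\]
fixes $f$, has compact support, and is equal to $\gamma$ near $K$.
\end{proof}

\section{Proof of Theorem \ref{global} (i), and of Corollary \ref{maps} and Theorem \ref{matrices}}\label{gluing}

Let $f$ be holomorphic modulo $G$. Then adapted structures exist locally. Indeed, for a local section $s$, Theorem \ref{local} gives $g$ such that $gf_s=f_{sg^{-1}}$ is holomorphic, and we declare $sg^{-1}$ to be a holomorphic section. We glue these structures over boxes, following H. Cartan \cite{C}.

Embed $X$ as a closed submanifold of $\C^N=\R^{2N}$. A {\bf box} is a product of $2N$ compact intervals. Call a box $Q$ {\bf good} if an adapted structure exists over a neighborhood of $X\cap Q$ in $X$.

Suppose a coordinate hyperplane cuts $Q$ into two good boxes $Q'$ and $Q''$. We show that $Q$ is good. Let $U'$ and $U''$ be their open $\varepsilon$-neighborhoods in the maximum norm of $\R^{2N}$. For small $\varepsilon$, we have adapted structures $\sigma'$ over $X\cap U'$ and $\sigma''$ over $X\cap U''$. The manifold $X\cap U'\cap U''$ is Stein, so we can apply Proposition \ref{compare} (b) there, with $K=X\cap Q'\cap Q''$. The resulting automorphism extends by the identity to $X\cap U'$. Replacing $\sigma'$ by its image, we get $\sigma'=\sigma''$ near $K$. After decreasing $\varepsilon$, the two structures agree over $X\cap U'\cap U''$, and they define an adapted structure near $X\cap Q$.

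It follows that all boxes are good. Otherwise, repeated bisection would give boxes which are not good and which shrink to a point. This contradicts local existence if the point lies in $X$, and the closedness of $X$ if it does not.

Now let $Q_j=[-j,j]^{2N}$, and let $\sigma_j$ be an adapted structure near $X\cap Q_j$. Applying Proposition \ref{compare} (b) on a Stein neighborhood of $X\cap Q_j$, we modify $\sigma_{j+1}$, for $j=1,2,\dots$ in turn, so that $\sigma_{j+1}=\sigma_j$ near $X\cap Q_j$. Then the $\sigma_j$ define an adapted structure on $X$. This proves Theorem \ref{global} (i). \qed

\begin{proof}[Proof of Corollary \ref{maps}]
Let $f$ be holomorphic modulo $G$, and consider the equivariant map $(x,g)\mapsto g^{-1}f(x)$ on $P=X\times G$. By Theorem \ref{global} (i), there is an adapted structure. By Grauert's theorem \cite{Gr}, a topologically trivial holomorphic principal bundle over $X$ has a holomorphic section, say $x\mapsto(x,g(x))$. Then $f_0=g^{-1}f$ is holomorphic. The converse follows from \eqref{gauge}.

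For the uniqueness, let $f_0$ and $f_1=g^{-1}f_0$ be holomorphic, with $g$ smooth. Two structures on $X\times G$ are adapted to $(x,a)\mapsto a^{-1}f_0(x)$: the product structure, and the structure for which the section $g$ is holomorphic. By Theorem \ref{global} (ii), an automorphism which fixes this equivariant map carries the section $g$ to a holomorphic map $\gamma:X\to G$. Then $\gamma^{-1}f_0=g^{-1}f_0=f_1$.
\end{proof}

For the action of $\mathrm{GL}(n,\C)$ by conjugation, $T_A\xi=\xi A-A\xi$. So Corollary \ref{maps} gives the implication (iii) $\Rightarrow$ (i) of Theorem \ref{matrices}. \qed

\section{Proof of Theorem \ref{sheaves}}\label{proofsheaves}

We use Malgrange's theorem \cite[Ch. VI]{M} that $\Cal E_x$ is faithfully flat over $\Cal O_x$. If $\Cal F$ is coherent, then $\Cal F\otimes_{\Cal O}\Cal E$ is locally finitely presented and has the $(0,1)$-connection $\id\otimes\db$.

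Conversely, let $\Cal M$ be a locally finitely presented $\Cal E$-module with a $(0,1)$-connection $\nabla$. By a {\bf holomorphic structure} on $\Cal M$ we mean a coherent $\Cal O$-submodule $\Cal F\subseteq\Cal M$ for which $\Cal F\otimes_{\Cal O}\Cal E\to\Cal M$ is an isomorphism.

\begin{lem}\label{localsheaf}
$\Cal M$ has a holomorphic structure near each point.
\end{lem}

\begin{proof}
Take a local presentation $\Cal E^q\xrightarrow{A}\Cal E^p\xrightarrow{\epsilon}\Cal M\to0$. There is a matrix $a$ of $(0,1)$-forms with $\nabla(\epsilon u)=\epsilon(\db u+au)$ for all $u$. Since $\epsilon A=0$, it follows that $\db A+aA=Ab$ for some matrix $b$ of $(0,1)$-forms. Thus $A$ is holomorphic modulo the group $\mathrm{GL}(p,\C)\times\mathrm{GL}(q,\C)$, acting by $(g,h)A=gAh^{-1}$. By Theorem \ref{local}, $\Cal M$ has a local presentation by a holomorphic matrix. The cokernel of this matrix over $\Cal O$ is a holomorphic structure.
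\end{proof}

\begin{rem}
Lemma \ref{localsheaf} holds on any complex manifold. By the syzygy theorem and flatness, it shows that $\Cal M$ has local finite free resolutions. So, in Pali's equivalence of categories \cite{P}, the existence of such resolutions can be replaced by finite presentation.
\end{rem}

\begin{prop}\label{comparesheaf}
Let $X$ be Stein, and let $\Cal F,\Cal F'$ be holomorphic structures on $\Cal M$.
\begin{itemize}
\item[(a)] $\Cal F$ and $\Cal F'$ are isomorphic as $\Cal O$-modules.
\item[(b)] For each compact $K\subseteq X$, some automorphism of $\Cal M$ with compact support carries $\Cal F$ to $\Cal F'$ over a neighborhood of $K$.
\end{itemize}
\end{prop}

This implies Theorem \ref{sheaves}. Part (a) is the injectivity. The gluing in Section \ref{gluing} used only local existence and Proposition \ref{compare} (b). With Lemma \ref{localsheaf} and part (b) in their place, it gives a holomorphic structure on $\Cal M$ over $X$, which is the surjectivity.

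For the proof we need the following case of Gromov's Oka principle (\cite{Gro}, see also \cite{FP}).

\begin{prop}\label{gromov}
Let $Z\to U$ be a holomorphic submersion onto a Stein manifold. Suppose that, over a neighborhood of each point of $U$, finitely many complete holomorphic vector fields tangent to the fibers span the tangent spaces of the fibers. Then each continuous section $c$ is homotopic to a holomorphic section. If $c$ is holomorphic near a compact $\Cal O(U)$-convex set, the holomorphic section can be chosen arbitrarily close to $c$ on this set.
\end{prop}

\begin{proof}[Proof of Proposition \ref{comparesheaf}]
Let $\Cal H=\Cal Hom_{\Cal O}(\Cal F,\Cal F')$. By flatness, $\Cal H\otimes_{\Cal O}\Cal E$ is the sheaf of endomorphisms of $\Cal M$. For a germ $u$ of this sheaf at $x$, let $u[x]$ be the induced endomorphism of the finite dimensional space $\Cal M_x/\mathfrak m_x\Cal M_x$, where $\mathfrak m_x$ is the maximal ideal of $\Cal E_x$.

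The germ $u$ is invertible if and only if $u[x]$ is. This follows from Nakayama's lemma, because a surjective endomorphism of a finitely generated module over a commutative ring is bijective. If $u\in\Cal H_x$ is invertible, then it is an isomorphism $\Cal F_x\to\Cal F'_x$, by faithful flatness.

By Cartan's Theorem A and a partition of unity,
\[
\id_{\Cal M}=\sum_{i\ge1}c_is_i,\qquad s_i\in\Cal H(X),\quad c_i\in\Cal E(X),
\]
where the supports of the $c_i$ form a locally finite family. Adding terms with $c_i=0$, we may assume that the $s_i$ generate $\Cal H$. Let $U\Subset X$ be a Stein open set. Choose $p$ so large that, on $U$, the sections $s_1,\dots,s_p$ generate $\Cal H$ and $c_i=0$ for $i>p$. Put
\[
Z=\Big\{(x,v)\in U\times\C^p\;\Big|\;\sum v_is_i[x]\text{ is invertible}\Big\}.
\]
Then $c=(c_1,\dots,c_p)$ is a smooth section of $Z\to U$.

\emph{The set $Z$ is open.} Let $(x_0,v^0)\in Z$. Then $s=\sum v_i^0s_i$ is an isomorphism $\Cal F\to\Cal F'$ near $x_0$. Represent the endomorphisms $s^{-1}s_i$ by holomorphic matrices $m_i$, with respect to local generators of $\Cal F$. Then $s^{-1}\sum v_is_i$ is represented by $I+\sum(v_i-v_i^0)m_i$. This matrix is invertible for $(x,v)$ near $(x_0,v^0)$, and hence $\sum v_is_i[x]$ is surjective.

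\emph{Proposition \ref{gromov} applies to $Z$.} Near a given point of $U$, choose generators $e_l$ of $\Cal End_{\Cal O}(\Cal F')$, and generators $r_k\in\Cal O^p$ of the sheaf of relations of $s_1,\dots,s_p$. Write $e_ls_i=\sum_ja^l_{ji}s_j$, with holomorphic matrices $a^l$. Consider the vector fields
\[
\dot v=a^l(x)v\qquad\text{and}\qquad\dot v=r_k(x).
\]
Their flows at time $\tau$ multiply $\sum v_is_i[x]$ by $\exp(\tau e_l[x])$ and leave it unchanged, respectively. So these fields are complete on $Z$.

They also span the fibers. Indeed, let $(x,v)\in Z$ and $w\in\C^p$. Since $s=\sum v_is_i$ is an isomorphism near $x$, we have $\sum w_is_i=\sum\beta_le_ls$ for some $\beta_l\in\Cal O_x$. Then $w-\sum\beta_la^lv$ is a relation, hence a combination of the $r_k$. Evaluating at $x$ proves the assertion.

\emph{Proof of} (b). Take $U\supseteq K$. By Proposition \ref{gromov}, there is a homotopy $c^\tau$ of sections of $Z$ from $c^0=c$ to a holomorphic section $c^1$. As $Z$ is open in $U\times\C^p$, we may take the homotopy smooth. Let $\chi:U\to[0,1]$ be smooth, with compact support and with $\chi=1$ near $K$. Replace $c(x)$ by $c^{\chi(x)}(x)$. The new sum $\sum c_is_i$ is an automorphism of $\Cal M$ with compact support. Near $K$, it is an invertible section of $\Cal H$.

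\emph{Proof of} (a). Let $\varrho$ be a smooth strictly plurisubharmonic exhaustion function, and put
\[
K_j=\{\varrho\le j\},\qquad V_j=\{\varrho<j\}.
\]
Carry out the modification of the coefficients just described for $(K,U)=(K_j,V_{j+1})$, $j=1,2,\dots$ in turn, with an increasing sequence of numbers $p$. We obtain automorphisms $\varphi_j$ of $\Cal M$ whose coefficients are holomorphic near $K_j$. By the approximation statement in Proposition \ref{gromov}, the difference $\varphi_{j+1}-\varphi_j$ can be made arbitrarily small in the Fr\'echet space $\Cal H(V_j)$.

The elements of $\Cal H(V_j)$ which are invertible at all points of $K_{j-1}$ form an open set. This follows from the openness of $Z$ and the open mapping theorem for $\Cal O^p(V_j)\to\Cal H(V_j)$. Hence, if the approximations are close enough, the $\varphi_j$ converge in each $\Cal H(V_k)$ to an element of this open set. The limit is an isomorphism $\Cal F\to\Cal F'$ on $X$.
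\end{proof}

\section{Counterexamples}\label{examples}

\begin{leer}
\emph{The Stein hypothesis cannot be omitted in Theorem \ref{matrices}.} For $x\in\mathbb P^1$, let $A(x)$ be the orthogonal projection of $\C^2$ onto the line $x$. Locally, $A$ is smoothly similar to a constant matrix, so (ii) and (iii) hold. A holomorphic matrix on $\mathbb P^1$ is constant. Therefore (i) would imply that the tautological line bundle is trivial.
\end{leer}

\begin{leer}
\emph{No finite order of differentiability of $\omega$ suffices, even locally.} Let $k\ge0$, and on the unit disc put
\[
u=z+\overline z^{\,k+3},\qquad A=\begin{pmatrix}0&u\\0&0\end{pmatrix},\qquad
\omega=\begin{pmatrix}\db u/u&0\\0&0\end{pmatrix}.
\]
Then $\omega$ extends to a form of class $\Cal C^k$, and \eqref{lax} holds. The entries of smoothly similar matrices generate the same ideal of $\Cal E_0$. So, if $A$ were smoothly similar near $0$ to a holomorphic matrix, then $u/z$ would be smooth. It is not.
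\end{leer}

\begin{leer}
\emph{Finite generation is not enough in Theorem \ref{sheaves}.} On $\C$, let $\Cal M$ be the quotient of $\Cal E$ by the ideal of functions which are flat at $0$. It is generated by one element, and $\db$ induces a $(0,1)$-connection on it. It is supported at $0$, with stalk $\C[[z,\overline z]]$. A coherent sheaf supported at $0$ is annihilated by a power of $z$, but $\Cal M$ is not. Hence $\Cal M$ has no holomorphic structure.
\end{leer}

\end{document}
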